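\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathop{\rm poly}\nolimits}
\newcommand{\ramp}{\mathop{\rm ramp}\nolimits}
\newcommand{\tent}{\mathop{\rm tent}\nolimits}
\newcommand{\id}{\mathop{\rm id}\nolimits}
\newcommand{\code}[1]{\langle #1\rangle}

\begin{document}
\title{Computing Nash Equilibria in Graphical Games\\ That Are One Edge Away from a Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Nash Equilibria One Edge Away from a Tree}
\institute{}
\maketitle

\begin{abstract}
This paper concerns graphical games in which every player has two
actions. A Nash equilibrium of such a game can be found in polynomial
time when the graph is a path or a cycle~\cite{egg06}, and the problem is
PPAD-complete on general graphs of degree~3. We prove that it is
PPAD-complete even when the graph has degree~3 and only one cycle, and
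that cycle has constant length. Thus the hard instances are trees with a
single extra edge. The main step is a theorem about trees: the best
response policy of a tree of polynomial size can follow the graph of any
efficiently computable Lipschitz function, up to an exponentially small
error. This theorem also implies that the social welfare of the best Nash
equilibrium is NP-hard to approximate on trees of degree~3, so the
approximation scheme of~\cite{egg07} cannot be freed of its assumption on
the size of the policy. We do not settle the complexity of finding an
arbitrary equilibrium when there is no cycle at all.
\end{abstract}

\section{Introduction}

When each member of a population interacts with only a few others, one
may hope that the sparsity of the interactions makes the outcome easy to
predict. Graphical games, due to Kearns, Littman and Singh~\cite{kls},
give this hope a precise form. The players are the vertices of a graph,
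and a player's payoff is determined by the actions taken at his own vertex
and at the adjacent ones. The model was inspired by probabilistic
inference, where trees are easy, and so are graphs that become trees once a
few edges are cut.

For approximate equilibria the analogy holds. For two-action games on
trees of bounded degree, \cite{kls} gives an algorithm that finds an
$\eps$-equilibrium in time polynomial in the number of players and in
$1/\eps$, and the same is possible on graphs of bounded width~\cite{oi}.
Much less is known about exact equilibria, or about running times
polynomial in $\log(1/\eps)$. A polynomial-time algorithm for two-action
trees was announced in~\cite{lks}. Elkind, Goldberg and
Goldberg~\cite{egg06} found that it is incorrect, and gave a
polynomial-time algorithm for paths and cycles. They also proved that the
problem is PPAD-complete on graphs of bounded pathwidth. Deligkas, Fearnley
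and Savani~\cite{dfs} later proved hardness on trees, but with twenty
actions per player.

The published reductions for two actions all draw a circuit inside the
graph, and the number of independent cycles that they create grows with the
circuit. This leaves room for an algorithm that handles trees and, as in
probabilistic inference, trees with a few additional edges. The purpose of
this paper is to show that a single additional edge is already too many.

\subsection{Our Results}

Our main result (Theorem~\ref{thm:cycle}, Section~\ref{sec:cycle}) is that
finding a Nash equilibrium of a two-action graphical game, to a precision
given in binary, is PPAD-complete on graphs of maximum degree~3 with
exactly one cycle. Finding an exact equilibrium is PPAD-hard on the same
graphs. The graphs in our reduction consist of a cycle of length~76 with a
binary tree hanging from each vertex. The degree cannot be lowered,
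because degree~2 is covered by the algorithm of~\cite{egg06}. The number of
cycles cannot be lowered without resolving the question for trees.

A cycle of constant length has no room for a circuit, so the computation
must be done by the trees. In Section~\ref{sec:trees} we show that trees
can do it. The behaviour of a subtree is summarized by its {\em best
response policy}, the set of pairs formed by a strategy of the parent and a
possible equilibrium response of the root of the subtree. This set is always
a union of axis-parallel rectangles~\cite{kls}. Theorem~\ref{thm:function}
states that it can nevertheless be made to lie within $\delta$ of the graph
of any Lipschitz function computed by a circuit, using a tree whose size is
polynomial in the size of the circuit and in $\log(1/\delta)$.

Each tree evaluates a function of one variable, whereas the fixed point
problems that are hard for PPAD need two. The cycle makes up the difference.
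We show that a constant number of univariate functions suffice to define a
map of the plane whose fixed points solve a given instance of the discrete
Brouwer problem, and that the equilibria of the cycle are the fixed points
of this map.

In Section~\ref{sec:welfare} we turn to the selection of good equilibria.
Elkind, Goldberg and Goldberg~\cite{egg07} showed how to find an exact
equilibrium of almost optimal social welfare on any tree of bounded degree
whose best response policies have polynomial size. We prove
(Theorem~\ref{thm:welfare}) that without this assumption the problem is
NP-hard, even for a constant additive error.

We stress that we fall short of classifying the problem of finding some
equilibrium of a two-action game on a tree. We return to it in
Section~\ref{sec:conclusions}.

\subsection{Related Work}

The closest earlier results are the two hardness theorems mentioned above:
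two actions and bounded pathwidth~\cite{egg06}, and twenty actions on
trees~\cite{dfs}. The extended version of~\cite{dfs} also treats paths, with
four hundred actions. It was shown in~\cite{egg06} that the best response
policy of a two-action tree can have exponentially many rectangles;
Theorem~\ref{thm:function} shows that one can prescribe where they lie. On
general graphs, two-action games are hard even for constant
$\eps$~\cite{rub,dfhm}. This cannot happen on our graphs unless
$\mbox{PPAD}=\mbox{FP}$, because of the approximation scheme of Ortiz and
Irfan~\cite{oi}. Equilibria subject to additional requirements were studied
on general graphs by Greco and Scarcello~\cite{gs}.

We use several known ideas. Forcing an arithmetic relation by keeping a
player indifferent is the method of~\cite{gp,dgp}. Our reduction starts from
the two-dimensional problem of Chen and Deng~\cite{cd}, as do those
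of~\cite{mehta,dfs}. Storing a computation in the digits of one real number
is done in~\cite{dfs}, and goes back to simulations of machines by piecewise
linear maps~\cite{moore,ss}. Our way of reducing two variables to one, by
staircase functions on interleaved families of intervals, follows
Kolmogorov's superposition theorem~\cite{kolmogorov}. Generating vector
fields from commutators of shears and of their multiplicative analogues is
the method of Anders\'en and Lempert~\cite{al}. We prove everything that we
need from these techniques. The only external results that we rely on, apart
from the existence of Nash equilibria, are the two stated in the next
section.

\section{Preliminaries and Notation}\label{sec:prelim}

Every player has actions $0$ and $1$, and all payoffs are rational. It is
convenient to assign to each player $V$ a rational interval $[l,h]$, called
its {\em range}. If $V$ plays action~$1$ with probability $p$, its {\em
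value} is $v=l+(h-l)p$. We denote players by capital letters and their
values by the corresponding small letters.

The {\em gain} of $V$ is its expected payoff from action~$1$ minus its
expected payoff from action~$0$. This is a multilinear polynomial in the
values of the neighbours of $V$. Conversely, any such polynomial with
rational coefficients is a gain: let action~$0$ pay zero, and let action~$1$
pay the polynomial evaluated at the appropriate endpoints of the neighbours'
ranges. We therefore describe games by giving ranges and gains.

\begin{definition}
A strategy profile is an {\em $\eps$-equilibrium} if every player whose gain
exceeds $\eps$ is at the top of its range, and every player whose gain is
below $-\eps$ is at the bottom of its range.
\end{definition}

This is the usual notion of a well-supported approximate equilibrium, and
$\eps=0$ gives Nash equilibria. A player whose value is in the interior of
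its range has a gain of absolute value at most $\eps$. Dividing $\eps$ and
all payoffs by a common number changes nothing, so we do not normalize
payoffs. For graphical games of bounded degree, finding an
$\eps$-equilibrium with $\eps>0$ given in binary is in PPAD~\cite{dgp}.

An instance of the {\em discrete Brouwer problem} is a Boolean circuit that
computes a colouring $\chi:\{0,\dots,N-1\}^2\to\{1,2,3\}$, where $N$ is a
power of~$2$. The colouring satisfies $\chi(0,j)=1$ for all $j$ and
$\chi(i,0)=2$ for all $i>0$, and all other boundary points have colour~$3$.
The task is to find a unit square whose corners carry all three colours.
This problem is PPAD-complete~\cite{cd}. We may assume that $N\ge4$.

\begin{definition}
A {\em device} is a two-action game on a rooted tree in which every player
has at most two children, and in which the gain of the root is multilinear
in the values of its children and in one further real variable, the {\em
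input}. The value of the root is the {\em output}. A {\em run} on input $z$
is an $\eps$-equilibrium of the game obtained by fixing the input to $z$.
\end{definition}

To {\em attach} a device to a player $V$, we make $V$ the parent of its root
and use $v$ as the input. Every $\eps$-equilibrium of the larger game then
contains a run of the device on input $v$, however the gain of $V$ depends on
the output. For $\eps=0$, the input--output pairs of a device form the best
response policy of its root. Affine changes of the input or of the output
need no new players.

The simplest device is the {\em step} $H_\theta$, a single player with range
$[0,1]$ and gain $z-\theta$. Its output is $0$ if $z<\theta-\eps$ and $1$ if
$z>\theta+\eps$.

\section{Best Response Policies on Trees: Arbitrary Functions}
\label{sec:trees}

The aim of this section is to prove the following theorem.

\begin{theorem}\label{thm:function}
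Let $f:[0,1]\to[0,1]$ be $\Lambda$-Lipschitz, let $0<\delta<1$, and let
$n\ge2$ satisfy $2^n\ge4\Lambda/\delta$. Suppose that we are given a Boolean
circuit that, for each $k\in\{0,\dots,2^n\}$, outputs a binary fraction in
$[0,1]$ within $\delta/4$ of $f(k2^{-n})$. Then, in time polynomial in $n$,
in $\log(1/\delta)$ and in the size of the circuit, we can construct a device
and an $\eps>0$ such that every run on an input $z\in[0,1]$ has output within
$\delta$ of $f(z)$.
\end{theorem}

By affine changes of input and output, the theorem applies to other bounded
intervals as well. We say that a device with the property in the theorem has
{\em error $\delta$} for $f$. We call $f$ {\em realizable} if, for every
$\delta$, such a device and such an $\eps$ can be constructed in time
polynomial in $\log(1/\delta)$ and in the size of the description of~$f$.

We use the following conventions. Each construction below has to work only
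for inputs in an interval $[-R,R]$ that is specified in advance. It uses each
of the given devices once, and adds a bounded number of players. In its
analysis, $a\approx b$ means that $|a-b|\le C\eps$. Here $C$ is a number of
polynomial bit length that depends only on the parameters of the
construction, including $R$ and the ranges of the roots of the given devices.
We will nest polynomially many constructions. Each of them multiplies the
ranges, the input bounds and the inherited errors by factors whose bit length
is bounded by a fixed polynomial. Hence all of these numbers have polynomial
bit length, and a single $\eps$ of polynomial bit length, chosen last, makes
all the errors denoted by $\approx$ as small as required.

\subsection{Warm-up: a staircase along the diagonal}

We first realize the identity function. Even this is not immediate, since a
policy that stays within $2^{-k}$ of the diagonal consists of $\Omega(2^k)$
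rectangles. The tools that we develop for it will also suffice for the general
case.

\begin{lemma}\label{lem:combine}
Let $D_1$ and $D_2$ be devices and let $P$ be a multilinear polynomial in two
variables. There is a device, whose root has only one child, with the
following property. Every run on an input $z\in[-R,R]$ contains runs of $D_1$
and $D_2$ on an input within $\eps$ of $z$, and its output is within $\eps$ of
$P(y_1,y_2)$, where $y_1$ and $y_2$ are the outputs of these two runs.
\end{lemma}
\begin{proof}
Let $M-1$ be an upper bound on $|P|$ over the ranges of the two roots. The new
root $Y$ has range $[-M,M]$ and gain $z-x$. Its child $X$ has range
$[-R-1,R+1]$ and gain $y-P(y_1,y_2)$, and both devices are attached to~$X$.

If $z-x>\eps$, then $y=M$. The gain of $X$ is then at least $1$, so
$x=R+1>z$, a contradiction. The case $z-x<-\eps$ is symmetric. Hence
$|x-z|\le\eps$. In particular $x$ is interior, so $|y-P(y_1,y_2)|\le\eps$.
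\qed
\end{proof}

Lemma~\ref{lem:combine} adds and multiplies outputs. It does not feed the
output of one device to another, and it cannot use a device twice. The next
lemma is the key to the section. It lets a single copy of a device serve both
branches of a case distinction.

\begin{lemma}\label{lem:branch}
Let $G$ be a device, and let $\theta,\alpha,\beta_0,\beta_1,c$, $\lambda>0$,
$\gamma>0$ and $c_0>c_1$ be rational. Put $b=0$ for $z<\theta$ and $b=1$ for
$z\ge\theta$. There is a device such that, in every run on an input
$z\in[-R,R]$, the output is
$$
\approx(1-t)c+t(\alpha y+\beta_b)
$$
for some $t\in[0,1]$. Here $t=1$ if $|z-\theta|\ge\gamma$. Moreover, unless
$t=0$, the number $y$ is the output of a run of $G$ on an input
$\approx\lambda z+c_b$.
\end{lemma}
\begin{proof}
By affine changes of the inputs of $G$ and of the new device, we may assume
that $\theta=0$, $\lambda=1$, $c_0=1$ and $c_1=-1$. Let the range of the root
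of $G$ lie in $[-M,M]$, and set $K=4M+10$ and $\Omega=R+3$. The construction
has three stages.

First we build a device $U$, whose input we call $o$. Its root $X$ has range
$[-\Omega,\Omega]$ and gain $o-y-s$. Here $y$ is the output of $G$, which is
attached to $X$, and $s$ is the value of the second child $S$ of $X$. The
player $S$ has range $[0,2K]$ and gain $x-1+2h$, where $h$ is the output of a
step $H_K$ attached to $S$. Intuitively, when $|x|<1$ the player $S$ can rest
at $0$, at $K$ or at $2K$. This produces three shifted copies of the policy of
$G$, joined into one S-shaped curve. The second stage will place the two outer
copies side by side and collapse the middle one.

\begin{claim}
In every run of $U$:
(a) if $o\le-M-1$, then $x=-\Omega$;
(b) if $o\ge M+1$, then $x\ge-1-\eps$;
(c) if $o\le K-M-1$ and $x<1-\eps$, then $s=0$.
\end{claim}
In case (a) the gain of $X$ is at most $-1$. For (b), note that the gain of
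$S$ is at most $x+1$, so $x<-1-\eps$ forces $s=0$. The gain of $X$ is then at
least $1$, so $x=\Omega$, a contradiction. For (c), if $x=-\Omega$ then $s=0$,
as we have just seen. Otherwise the gain of $X$ is at least $-\eps$, so
$s\le o+M+\eps<K-\eps$. Then $h=0$ and the gain of $S$ is $x-1<-\eps$, so
$s=0$. This proves the claim.

Second, we use Lemma~\ref{lem:combine} to build a device $W$ with input $o$
and output $\approx r(x+\sigma)$. Here $x$ is the output of $U$, and
$$
\sigma=2H_K-1,\qquad r=1-H_{K/2}+H_{3K/2},
$$
where $U$ and the three steps all run on inputs $\approx o$. We always have
$r\in[0,1]$. Also $r=0$ if $K/2+1\le o\le3K/2-1$, and $r=1$ if $o\le K/2-1$ or
$o\ge3K/2+1$. We attach $W$ to a new root $O$. Its range is $[-K/2,5K/2]$, and
its gain is its input $z$ minus the output of $W$. Assume that $|z|\le R+1$.
All that we know about $y$ is that $|y|\le M$, so the analysis is symmetric
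under
$$
(z,o,x,s,y,h,\sigma)\mapsto(-z,\,2K-o,\,-x,\,2K-s,\,-y,\,1-h,\,-\sigma).
$$

If $o=-K/2$, then $x=-\Omega$ by (a), while $r=1$ and $\sigma=-1$. The gain of
$O$ is then $\approx z+\Omega+1\ge3$, a contradiction. By symmetry $o$ is not
at the top of its range either. Hence
\begin{equation}\label{eq:O}
r(x+\sigma)\approx z.
\end{equation}
Suppose that $z\le-\gamma/4$. By~(\ref{eq:O}) we have $r>0$, so $o<K/2+1$ or
$o>3K/2-1$. In the latter case $\sigma=1$, and (b) gives $x+\sigma\ge-\eps$,
contrary to~(\ref{eq:O}). So $o<K/2+1$ and $\sigma=-1$. Now~(\ref{eq:O}) gives
$x<1-\eps$, and (c) gives $s=0$. Since $x$ is not at the top of its range, the
gain of $X$ is at most $\eps$, so $o\le M+1$ and $r=1$. Thus $x\approx z+1$.
In particular $x$ is interior, and therefore $o\approx y$. Using symmetry for
the other sign of $z$, we have shown that
\begin{equation}\label{eq:two}
\begin{array}{lll}
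z\le-\gamma/4 &\ \Longrightarrow\ & x\approx z+1\mbox{ and }o\approx y,\\[2pt]
z\ge\gamma/4 &\ \Longrightarrow\ & x\approx z-1\mbox{ and }o\approx y+2K.
\end{array}
\end{equation}

Third, we use Lemma~\ref{lem:combine} to output
$$
c+t\cdot\bigl(\alpha o+(\beta_1-\beta_0-2K\alpha)H_0+\beta_0-c\bigr),
\qquad\mbox{where } t=1-H_{-\gamma/2}+H_{\gamma/2}.
$$
Here the device rooted at $O$ and the three new steps all run on inputs
$\approx z$. We have $t\in[0,1]$, with $t=0$ for $|z|\le\gamma/3$ and $t=1$ for
$|z|\ge\gamma$. For $|z|>\gamma/3$ the step $H_0$ outputs $b$,
and~(\ref{eq:two}) shows that the bracket is $\approx\alpha y+\beta_b-c$. As
$y$ is the output of $G$ on input $x$, the lemma follows.
\qed
\end{proof}

We will mostly use Lemma~\ref{lem:branch} in the following form. Suppose that
$G$ has error $\delta$ for a $\Lambda$-Lipschitz function $\varphi$, and that
\begin{equation}\label{eq:psi}
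\psi(z)=\alpha\,\varphi(\lambda z+c_b)+\beta_b
\end{equation}
is continuous at $\theta$. Take $c=\psi(\theta)$. If $t<1$, then
$|\psi(z)-c|\le|\alpha|\Lambda\lambda\gamma$. So the new device has error at
most $|\alpha|\delta+|\alpha|\Lambda\lambda\gamma+C\eps$ for $\psi$. The last
two terms can be made as small as we wish.

\begin{lemma}\label{lem:ramp}
The function $\ramp(z)=\min\{1,\max\{0,z\}\}$ is realizable on any bounded
interval. So is every continuous piecewise linear function with rational
coefficients and a bounded number of pieces.
\end{lemma}
\begin{proof}
With $\theta=1/2$ we have $\ramp(z)=\frac12\ramp(2z-b)+\frac b2$, which has the
form~(\ref{eq:psi}). A single player with range $[0,1]$ has error at most $1$
for $\ramp$. Each application of Lemma~\ref{lem:branch} halves the error and
adds an arbitrarily small amount, so $O(\log(1/\delta))$ applications suffice.
On a bounded interval, a piecewise linear function is a constant plus a linear
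combination of shifted and scaled ramps. The second statement therefore
follows from Lemma~\ref{lem:combine}.
\qed
\end{proof}

\subsection{Functions computed by circuits}

Let $\mathcal C$ be a Boolean circuit with $n$ inputs and one output. We may
assume that its nodes are $1,\dots,m$, where $m>n$, and that on input
$w\in\{0,1\}^n$ they behave as follows. A node $j\le n$ has value $1-w_j$. A
node $j>n$ is the NOR of one or two distinct earlier nodes. Node $m$ has value
$\mathcal C(w)$. Let $|w|$ be the integer with binary expansion $w$, and set
$$
\code{w}=\sum_{i=1}^n w_i4^{-i},\qquad \rho=4^{-m}/16,\qquad
I_w=[\code{w},\code{w}+\rho].
$$
The intervals $I_w$ are disjoint, and they occur in the order of $|w|$. We first
evaluate the circuit on these short intervals. Afterwards we stretch the
intervals until they fill $[0,1]$.

\begin{lemma}\label{lem:lookup}
There is a device $L$ of polynomial size whose output, up to an arbitrarily
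small error, lies in $[0,1]$ on every input in $[-R,R]$, and equals
$\mathcal C(w)$ on every input that is $\approx$ a point of $I_w$.
\end{lemma}
\begin{proof}
For $i\le n$ let $d_i^j=w_i$. For $i>n$ let $d_i^j$ be the number of
predecessors of node $i$ that have value $1$ and index less than $j$. Thus
$d_i^j\in\{0,1,2\}$, and node $j$ has value $1$ exactly when $d_j^j=0$. For
$o\in I_w$ put
$$
x_j=\sum_{i=j}^m d_i^j\,4^{j-i}+4^j(o-\code{w}).
$$
Then $x_1=4o$, and $0\le x_j-d_j^j\le\frac23+\frac1{16}<\frac34$.

Let $e_j$ be the sum of $4^{j-i}$ over the successors $i$ of node $j$. Then
$x_{j+1}$ is obtained from $x_j$ by applying, in this order, the two maps
$$
x\mapsto\begin{cases}x&\mbox{if }x<15/8,\\ x-1&\mbox{otherwise,}\end{cases}
\qquad\qquad
x\mapsto\begin{cases}4x+4e_j&\mbox{if }x<7/8,\\ 4x-4&\mbox{otherwise.}\end{cases}
$$
Indeed, the first map turns a leading digit $2$ into $1$. The second removes the
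leading digit and, if that digit was $0$, adds one to the digit of every
successor. Finally, $\mathcal C(w)=1$ exactly when $x_m<7/8$.

Both maps have the form $\lambda x+c_b$ with $c_0>c_1$, and their arguments stay
at distance at least $1/8$ from the thresholds. We start with the device
$1-H_{7/8}$ and apply Lemma~\ref{lem:branch} once for each of the $2(m-1)$ maps,
from the last map to the first. We take $\gamma=1/16$, $\alpha=1$ and
$c=\beta_0=\beta_1=0$ each time, and we give the resulting device the input
$4o$. On inputs close to $I_w$, every stage has $t=1$, so the output is close to
$\mathcal C(w)$. On an arbitrary input, every stage outputs, approximately, a
convex combination of $0$ and the output of the stage inside it. So the output
stays close to $[0,1]$.
\qed
\end{proof}

Let $\tent(t)=\max\{0,\min\{2t,2-2t\}\}$.

\begin{lemma}\label{lem:comb}
The function $T(z)=\sum_w\mathcal C(w)\tent(2^nz-|w|)$ is realizable on $[0,1]$,
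by a device whose root has only one child.
\end{lemma}
\begin{proof}
We will realize two increasing functions whose inverses differ by approximately
a multiple of $T$. Let $d$ be the continuous function that vanishes outside
$[0,1]$, has $d(3/4)=1/4$, and is linear on $[0,3/4]$ and on $[3/4,1]$. Define
$$
Z(o)=2^{-n}\sum_w\ramp\Bigl(\frac{o-\code{w}}\rho\Bigr),\qquad
D(o)=2^{-n}\sum_w d\Bigl(\frac{o-\code{w}}\rho\Bigr).
$$
We have $Z=Z_n$ and $D=D_n$, where $Z_0(o)=\ramp(o/(4^n\rho))$,
$D_0(o)=d(o/(4^n\rho))$, and
$$
Z_{k+1}(o)=\tfrac12Z_k(4o)+\tfrac12Z_k(4o-1),\qquad
D_{k+1}(o)=\tfrac12D_k(4o)+\tfrac12D_k(4o-1).
$$
By induction, $D_k$ vanishes outside $[0,1/3]$, while $Z_k$ equals $0$ to the
left of this interval and $1$ to the right of it. With $\theta=1/6$, the
recurrences therefore read $Z_{k+1}(o)=\frac12Z_k(4o-b)+\frac b2$ and
$D_{k+1}(o)=\frac12D_k(4o-b)$. These have the form~(\ref{eq:psi}), so $Z$ and $D$
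are realizable by Lemmas~\ref{lem:branch} and~\ref{lem:ramp}.

The function $D$ vanishes outside the intervals $I_w$. Multiplying its device by
the device $L$ of Lemma~\ref{lem:lookup} thus realizes the function $D_{\mathcal
C}$ that equals $\mathcal C(w)D$ on $I_w$ and vanishes elsewhere. Hence, for a
small rational $\kappa>0$, we can realize
$$
a_0(o)=Z(o)+\kappa o\qquad\mbox{and}\qquad a_1(o)=Z(o)-D_{\mathcal C}(o)+\kappa o
$$
on $[-1,1]$. Both functions have slope at least $\kappa$ everywhere, and both map
$[-1,1]$ onto $[-\kappa,1+\kappa]$.

Their inverses are realizable on $[-\kappa/2,1+\kappa/2]$. To see this, take a
device with error $\delta'<\kappa/4$ for $a_i$. Attach it to a new root with range
$[-1,1]$, whose gain is $z$ minus the output of the device. At either end of its
range, the gain of this root would push it towards the other end. So its value
$o$ is interior. It follows that $|a_i(o)-z|\le\delta'+\eps$, and so
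$|o-a_i^{-1}(z)|\le(\delta'+\eps)/\kappa$.

Fix $z\in[0,1]$ and write $o_i=a_i^{-1}(z)$. We claim that
\begin{equation}\label{eq:comb}
\Bigl|\frac4\rho(o_1-o_0)-T(z)\Bigr|\le10\cdot2^n\kappa.
\end{equation}
Note that $T$ is $2^{n+1}$-Lipschitz, and that $a_0$ and $a_1$ agree outside the
interiors of the intervals $I_w$. If $o_0$ lies in no $I_w$, then $o_1=o_0$. In
this case $z$ is within $\kappa$ of $Z(o_0)$. This is a multiple of $2^{-n}$, at
which $T$ vanishes, so~(\ref{eq:comb}) holds.

If $o_0\in I_w$, then also $o_1\in I_w$. Put $s_i=(o_i-\code{w})/\rho$ and
$t_i=2^n(z-\kappa o_i)-|w|$. The equations $a_i(o_i)=z$ say that $t_0=s_0$ and
$t_1=s_1-\mathcal C(w)d(s_1)$. On $[0,1]$, the inverse of $s\mapsto s-d(s)$ is
$t\mapsto t+\frac14\tent(t)$. Hence
$$
\frac4\rho(o_1-o_0)=4(s_1-s_0)=4(t_1-t_0)+\mathcal C(w)\tent(t_1)
=4(t_1-t_0)+T(z-\kappa o_1).
$$
Since $|t_1-t_0|\le2^{n+1}\kappa$, this proves~(\ref{eq:comb}).

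It remains to choose $\kappa=2^{-n}\delta/20$ and to combine the devices for the
two inverses by Lemma~\ref{lem:combine}.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:function}]
Let $f_k$ be the number that the circuit outputs for $k$. We may assume that it
has $\ell=O(\log(1/\delta))$ bits, since truncating it adds an error of at most
$\delta/4$. The piecewise linear interpolation
$$
\sum_{k=0}^{2^n}f_k\,\tent\Bigl(\frac{2^nz-k+1}2\Bigr)
$$
is then within $3\delta/4$ of $f$ on $[0,1]$. Split this sum according to the
parity of $k$, and split each $f_k$ into its bits. After an affine change of
variable, each of the $2\ell$ resulting sums is a multiple of a function covered
by Lemma~\ref{lem:comb}. We realize these sums with total error below $\delta/4$
and add them by Lemma~\ref{lem:combine}.
\qed
\end{proof}

\section{Finding a Nash Equilibrium When There Is One Cycle}\label{sec:cycle}

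We can now prove our main result.

\begin{theorem}\label{thm:cycle}
Finding an $\eps$-equilibrium, with $\eps$ given in binary, is PPAD-complete for
two-action graphical games whose graph is connected, has maximum degree~$3$, and
contains exactly one cycle. The problem remains hard if the cycle is required to
have length~$76$. Finding an exact Nash equilibrium of such a game is PPAD-hard.
\end{theorem}

Membership in PPAD was noted in Section~\ref{sec:prelim}. For hardness, fix an
instance $\chi$ of the discrete Brouwer problem. The proof has three steps. We
turn $\chi$ into a vector field that is assembled from a few functions of one
variable. We then find a short sequence of elementary maps of the plane whose
composition moves each point by a small amount determined by this field.
Finally, we assign one player of the cycle to each map. In this section all norms
are maximum norms, and $O(\cdot)$ hides factors polynomial in $N$. Such factors
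have polynomial bit length.

\subsection{The vector field}

Extend $\chi$ to $\mathbb Z^2$ by giving each point the colour of the nearest
point of the grid. This creates no new trichromatic unit squares, since the
corners of any new square copy at most two points of the grid.

Let $\zeta$ be a nondecreasing $C^3$ function that equals $0$ on $(-\infty,0]$
and $1$ on $[1,\infty)$; for instance, take $35t^4-84t^5+70t^6-20t^7$ on $[0,1]$.
Set
$$
u(t)=\zeta(4t+1)-\zeta(4t-4),\qquad
P(t)=10\,\zeta(-1-t)-10\,\zeta(t-N-1).
$$
The bump $u$ takes values in $[0,1]$, equals $1$ on $[0,1]$, and vanishes outside
$(-\frac14,\frac54)$. The function $P$ is nonincreasing. It equals $10$ for
$t\le-2$, vanishes on $[-1,N+1]$, and equals $-10$ for $t\ge N+2$.

Let $J=\{-3,\dots,N+2\}$ and $K=N+7$. For $s\in\{0,1\}$, let $J_s$ consist of the
elements of $J$ of parity $s$. We represent the colours by the vectors
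$d_1=(1,0)$, $d_2=(0,1)$ and $d_3=(-1,-1)$, and define
\begin{align*}
g_s(y)&=\sum_{j\in J_s}u(y-j),\\
\sigma_s(y)&=\min J_s+2\sum_{j\in J_s,\ j<\max J_s}\zeta\bigl(2(y-j-\tfrac54)\bigr),\\
A_s(x)&=\sum_{j\in J_s}\sum_{i\in J}u(x-Kj-i)\,d_{\chi(i,j)}.
\end{align*}
The staircase $\sigma_s$ equals $j$ on the support of $u(y-j)$, for each
$j\in J_s$. In particular, $g_s\sigma_s'=0$. The function $A_s$ lists the rows of
parity $s$ one after another along a line. We have $0\le g_s\le1$ and
$\|A_s\|\le2$. Each of these functions can be evaluated in polynomial time,
because only a bounded number of its terms vary near any given point. Our field is
$$
F(x,y)=\sum_{s=0,1}g_s(y)\,A_s\bigl(x+K\sigma_s(y)\bigr)+\bigl(P(x),P(y)\bigr).
$$

\begin{lemma}\label{lem:field}
Suppose that $\|F(x,y)\|<1/4$, and let $i_0$ and $j_0$ be integers nearest to $x$
and $y$. Then $\{i_0-1,i_0\}\times\{j_0-1,j_0\}$ is a trichromatic square.
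\end{lemma}
\begin{proof}
The sum over $s$ has norm at most $4$, so both $x$ and $y$ lie in $(-2,N+2)$. In
this region different rows of $A_s$ do not interfere, and we get
$$
F_1=W_1-W_3+P(x),\qquad F_2=W_2-W_3+P(y),
$$
where $W_c$ is the sum of $u(x-i)u(y-j)$ over the points $(i,j)$ of colour $c$.
Only points of $\{i_0-1,i_0\}\times\{j_0-1,j_0\}$ contribute, and
$W_1+W_2+W_3\ge1$. It suffices to show that all three weights are positive. We
first rule out the regions in which $P(x)$ or $P(y)$ is nonzero.
\begin{itemize}
\item If $x<-1$, then only colour $1$ contributes, and $F_1\ge1$.
\item If $x\ge-1$ and $y<-1$, then $W_3=0$ and $P(y)\ge0$. Either $W_2\ge1/2$,
and then $F_2\ge1/2$, or $W_1>1/2$. In the latter case $x<5/4$, so $P(x)=0$ and
$F_1>1/2$.
\item If $x>N+1$ and $y\ge-1$, then $W_1=0$ and $P(x)\le0$. Either $W_3\ge1/4$,
and then $F_1\le-1/4$, or $W_2>3/4$. In the latter case $y<5/4$, so $P(y)=0$ and
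$F_2>1/2$.
\item The case $y>N+1$, $x\ge-1$ is the same, with the two coordinates and the
colours $1$ and $2$ exchanged.
\end{itemize}
So $P(x)=P(y)=0$, and both $W_1$ and $W_2$ differ from $W_3$ by less than $1/4$.
If one of the weights were zero, their sum would be less than $3/4$.
\qed
\end{proof}

\subsection{Following the field by elementary moves}

A {\em vertical move} is a map
$$
(x,y)\mapsto\bigl(x,\ y+\phi(y)\,b(x)\bigr),
\qquad\mbox{where $\phi(y)=1$ or $\phi(y)=y$.}
$$
We call $b$ the {\em profile} of the move, and we call the move {\em additive} if
$\phi=1$. A {\em horizontal move} is defined in the same way, with the coordinates
exchanged. A player can enforce a move, because the displacement is affine in one
coordinate and a tree can evaluate the profile at the other. Set
$$
k=38,\qquad M=K(N+3),\qquad R=6k^2(M+2).
$$

\begin{lemma}\label{lem:moves}
There are a rational $\eta=1/\poly(N)$ and a sequence of $k$ moves with the
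following properties.
\begin{enumerate}
\item[(i)] The composition $\Phi$ of the moves satisfies
$\|\Phi(z)-z-\eta^2(F_2(z),F_1(z))\|\le\eta^2/16$ for all $z\in[-R,R]^2$.
\item[(ii)] Each move displaces each point of $[-2R,2R]^2$ by at most $M$. The
profiles can be evaluated in polynomial time, and their values and Lipschitz
constants are at most $\poly(N)$.
\item[(iii)] On the half-line $[R/2,\infty)$ every profile is constant, and it is
zero unless the move is additive. The constants of the vertical moves add up to
$-10\eta^2$, and so do those of the horizontal moves. The same holds on
$(-\infty,-R/2]$, with $10\eta^2$ in place of $-10\eta^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a $C^3$ vector field $U$, write $E_U=\id+\eta U$. Taylor's formula gives
\begin{equation}\label{eq:commutator}
E_V^{-1}\circ E_U^{-1}\circ E_V\circ E_U
=\id+\eta^2(DV\cdot U-DU\cdot V)+O(\eta^3),
\end{equation}
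where $DU$ is the Jacobian of $U$. For the fields used below, the estimate is
uniform on $[-2R,2R]^2$, since the fields and their first three derivatives are
bounded by $\poly(N)$ on a neighbourhood of this square.

Let $g=g_s$, and let $a$ be one of the two components of $A_s$. Consider the
following two pairs of fields.
$$
\begin{array}{l@{\qquad}l@{\qquad}l}
U&V&DV\cdot U-DU\cdot V\\[2pt]\hline\\[-9pt]
(g(y),\,0)&(0,\,x\,a(x))&(-x\,a\,g',\ \ a\,g+x\,a'g)\\[2pt]
(x\,g(y),\,0)&(0,\,-a(x))&(x\,a\,g',\ \ -x\,a'g)
\end{array}
$$
For each of the four fields, the map $\id+\eta U$ or $\id+\eta V$ is a move, and so
is its inverse. In particular, the inverse of $x\mapsto(1+\eta g(y))x$ has profile
$-\eta g/(1+\eta g)$. The two entries in the last column add up to
$(0,a(x)g(y))$. By~(\ref{eq:commutator}), we have found eight moves whose
composition is $\id+\eta^2(0,a(x)g(y))+O(\eta^3)$. Exchanging $x$ with $y$ and $a$
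with $g$, we find eight moves whose composition is
$\id+\eta^2(a(x)g(y),0)+O(\eta^3)$. Using one such sequence for each component of
$A_s=(A_{s,1},A_{s,2})$, we obtain sixteen moves with composition
$$
\Psi_s=\id+\eta^2g_s(y)\bigl(A_{s,2}(x),A_{s,1}(x)\bigr)+O(\eta^3).
$$

Let $T_s$ be the horizontal move $(x,y)\mapsto(x+K\sigma_s(y),y)$. The Jacobian of
$T_s^{-1}$ is the identity wherever $g_s(y)\ne0$, because $g_s\sigma_s'=0$. Hence
$$
T_s^{-1}\circ\Psi_s\circ T_s
=\id+\eta^2g_s(y)\,(A_{s,2},A_{s,1})\bigl(x+K\sigma_s(y)\bigr)+O(\eta^3).
$$
Our sequence consists of these eighteen moves for $s=0$, the eighteen moves for
$s=1$, and the two additive moves $y\mapsto y+\eta^2P(x)$ and
$x\mapsto x+\eta^2P(y)$. Its composition is $\id+\eta^2(F_2,F_1)+O(\eta^3)$, so (i)
holds for a suitable $\eta=1/\poly(N)$.

The moves $T_s^{\pm1}$ displace points by at most $M$, and the others by
$O(\eta)$. This gives (ii). For (iii), note that $g_s$ and $A_s$ vanish outside
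$[-M,M]$, and hence so do all the profiles in $\Psi_s$. On either half-line, the
profiles of $T_s$ and $T_s^{-1}$ are opposite constants. Only the last two moves
remain, and they contribute $\eta^2P$.
\qed
\end{proof}

\subsection{The game}

Pair each move of Lemma~\ref{lem:moves} with an identity move in the other
direction. We obtain $k$ vertical and $k$ horizontal moves that alternate, starting
with a vertical one. Let the $i$th vertical move be given by $\phi_i$ and $b_i$, and
the $i$th horizontal move by $\hat\phi_i$ and $\hat b_i$.

The cycle of our game is $X_1Y_1X_2Y_2\dots X_kY_k$, with indices taken modulo $k$.
It has length $76$, and each of its players has range $[-R,R]$. Using
Theorem~\ref{thm:function}, we attach to $X_i$ a device with error $\delta$ for
$b_i$, and to $Y_i$ a device with error $\delta$ for $\hat b_i$. Let $o_i$ and
$\hat o_i$ be their outputs. The gains of the players on the cycle are
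$$
\begin{array}{ll@{\qquad}l}
X_i:&\ y_{i-1}-y_i+p_i,&\mbox{where }p_i=\phi_i(y_{i-1})\,o_i,\\[2pt]
Y_i:&\ x_i-x_{i+1}+q_i,&\mbox{where }q_i=\hat\phi_i(x_i)\,\hat o_i.
\end{array}
$$
These gains are multilinear. The graph has maximum degree~$3$ and no other cycle. We
choose $\delta$ and $\eps$ so that $\tau=R\delta+\eps$ is a sufficiently small inverse
polynomial in $N$, and so that $\eps$ is small enough for all the devices. The game and
$\eps$ can be constructed in polynomial time.

If all the gains on the cycle were zero and the devices were exact, the points
$$
(x_1,y_k),\ (x_1,y_1),\ (x_2,y_1),\ (x_2,y_2),\ \dots,\ (x_1,y_k)
$$
would form a closed orbit of the moves. The danger is that a player at an end of its
range need not be indifferent. The signs in the gains were chosen to prevent this.

\begin{lemma}\label{lem:interior}
In every $\eps$-equilibrium, every player on the cycle has a value in the interior of
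its range.
\end{lemma}
\begin{proof}
By property (ii), $|p_i|$ and $|q_i|$ are at most $M+1$. Write $\Gamma_V$ for the gain of
a player $V$. We have the identity
$$
\sum_i x_i(y_{i-1}-y_i)+\sum_i y_i(x_i-x_{i+1})=0.
$$
Summing over the players $V$ on the cycle, we therefore get
$$
\sum_V v\,\Gamma_V=\sum_i(x_ip_i+y_iq_i)\le2kR(M+1).
$$
For each $V$, either $|\Gamma_V|\le\eps$, in which case $v\,\Gamma_V\ge-R\eps$, or $V$ is
at the end of its range that its gain favours, in which case $v\,\Gamma_V=R|\Gamma_V|$. It
follows that $|\Gamma_V|\le2k(M+2)$ for every $V$. By the definition of the gains,
consecutive values $x_i$ and $x_{i+1}$ then differ by at most $3k(M+2)$. So any two of the
$x_i$ differ by at most $3k^2(M+2)=R/2$. The same is true of the $y_i$.

Suppose that some $x_i$ equals $R$. Then all the $x_j$ are at least $R/2$. No $X_j$ is at
the bottom of its range, so every $X_j$ has gain at least $-\eps$. The gains of the $X_j$
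add up to $\sum_jp_j$, and hence $\sum_jp_j\ge-k\eps$. On the other hand, property (iii)
gives $\sum_jp_j\le-10\eta^2+kR\delta$. As $k\tau<10\eta^2$, this is a contradiction. The
cases $x_i=-R$ and $y_i=\pm R$ are excluded in the same way.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:cycle}]
Consider an $\eps$-equilibrium, and let $z=(x_1,y_k)$. By Lemma~\ref{lem:interior}, every
gain on the cycle has absolute value at most $\eps$. Hence the $i$th vertical move takes
$(x_i,y_{i-1})$ to within $\tau$ of $(x_i,y_i)$, and the $i$th horizontal move takes
$(x_i,y_i)$ to within $\tau$ of $(x_{i+1},y_i)$. There is a constant number of moves, and on
$[-2R,2R]^2$ their Lipschitz constants are at most $\poly(N)$. So $\|\Phi(z)-z\|=O(\tau)$,
which is at most $\eta^2/16$ by the choice of $\tau$.

Property (i) now gives $\|F(z)\|\le1/8$. By Lemma~\ref{lem:field}, rounding $z$ yields a
trichromatic square. An exact Nash equilibrium is in particular an $\eps$-equilibrium, and
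it suffices to know its values $x_1$ and $y_k$ to within $1$, since we can test all the
nearby squares. This concludes the proof of Theorem~\ref{thm:cycle}.
\qed
\end{proof}

\section{Good Nash Equilibria on Trees}\label{sec:welfare}

The {\em social welfare} of a profile is the sum of the expected payoffs. The algorithm
of~\cite{egg07} finds an exact Nash equilibrium whose welfare is within a prescribed
additive error of the best possible. It works on trees of bounded degree, provided that the
best response policies have polynomial size. It is stated for integer payoffs, but its error
analysis uses only a bound on their absolute values, so it applies equally to rational
payoffs in $[0,1]$. We now show that the proviso is essential.

\begin{theorem}\label{thm:welfare}
Fix $0<\delta<1$. Given a two-action graphical game on a tree of maximum degree~$3$, with
rational payoffs in $[0,1]$, it is NP-hard to distinguish the case in which some Nash
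equilibrium has social welfare at least $1$ from the case in which every Nash equilibrium has
social welfare at most~$\delta$.
\end{theorem}
\begin{proof}
We reduce from the satisfiability of a circuit $\mathcal C$. Take a device with error $1/4$
for the function $T$ of Lemma~\ref{lem:comb}. Attach it to a player $Q$ who has range $[0,1]$
and whose payoff is always zero. The root of the device has only one child, so we can give it
a further neighbour $E$, whose gain is the output minus $1/2$. Finally, give $E$ a second
neighbour $E'$, who receives $1$ if $E$ plays action~$1$ and $0$ otherwise. The new players do
not affect the payoffs inside the device, except through its input.

By positive affine transformations, move the payoffs of all players other than $E'$ into
$[0,\delta/\nu]$, where $\nu$ is the number of players. This does not change the set of Nash
equilibria.

If $\mathcal C$ is unsatisfiable, then $T=0$. In every Nash equilibrium the output is at most
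$1/4$, so $E$ plays $0$ and the welfare is at most $\delta$. If $\mathcal C(w)=1$, fix
$q=(|w|+\frac12)2^{-n}$ and take any Nash equilibrium of the game among the remaining players.
Since $Q$ is indifferent, we obtain a Nash equilibrium of the whole game. Its output is at least
$3/4$, so $E$ plays $1$ and the welfare is at least~$1$.
\qed
\end{proof}

The same instances show that it is NP-hard to find an equilibrium that approximately meets
prescribed lower bounds on the individual payoffs, which is the second problem solved
in~\cite{egg07} for small policies. It suffices to demand a payoff of $1$ for $E'$ and of $0$ for
everybody else.

\section{Conclusions}\label{sec:conclusions}

We have shown that two-action graphical games are PPAD-complete on graphs that differ from a tree
by one edge. Unless $\mbox{PPAD}=\mbox{FP}$, no algorithm for exact equilibria runs in polynomial
time for each fixed number of independent cycles, or for each fixed number of players lying on
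cycles. In particular, an efficient algorithm for trees could not be extended to nearly acyclic
graphs in the way that is familiar from probabilistic inference. We have also shown that trees
themselves can evaluate arbitrary circuits, and that this makes good equilibria hard to find on
them.

The main question that we leave open is whether the last edge can be removed. All the information
about the colouring is held by the trees, and the cycle is used only to compare $\Phi(z)$ with $z$.
If the cycle is cut, the resulting game asks instead for a point of one curve that $\Phi$ maps to
another curve. We do not know whether problems of this kind are PPAD-hard.

Two smaller questions remain. We have made no attempt to shorten the cycle, and it would be
interesting to know whether a single triangle suffices. Also, our gains multiply the values of
different neighbours, both in Lemma~\ref{lem:branch} and in the moves that are not additive. So our
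proof does not cover polymatrix games, in which each payoff is a sum of contributions from the
individual edges.

\end{document}
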